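\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz-cd,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\ok}{\otimes_k}
\newcommand{\op}{\mathrm{op}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Injn}{Inj-nil}
\newcommand{\HOM}{\underline{\Hom}}

\begin{document}

\title{Finite-dimensional curved Koszul duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

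\begin{abstract}
If the associated graded of a filtered algebra $U$ is Koszul of finite global dimension, then the derived category of $U$ is the homotopy category of injective modules over a finite-dimensional connected graded curved dg-algebra. We determine all algebras whose derived category has this form, over a split base. They are the finitely presented, homologically smooth algebras for which the class of the diagonal decomposes in $K_0$. Examples include affine Hecke algebras, group algebras of hyperbolic groups, and regular central quotients of enveloping algebras. We also construct the $t$-structure predicted by Bellamy, Castellan and Goodbody for an arbitrary connected graded curved dg-algebra.
\end{abstract}

\maketitle

\section{Introduction}

Non-homogeneous Koszul duality, due to Positselski \cite{Pos93,Pos11,Pos21}, trades a filtered algebra $U$ with Koszul associated graded $A$ for a curved dg-algebra $A^!$. When $A$ has finite global dimension, $A^!$ is finite-dimensional. In this case Bellamy, Castellan and Goodbody \cite[Theorem~1.2]{BCG} give a direct proof of an equivalence
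\begin{equation}\label{eq:BCG}
D(U)\simeq K(\Inj A^!).
\end{equation}
Thus a finite amount of linear algebra encodes the whole derived category of a symplectic reflection algebra, a graded Hecke algebra, or a non-Dynkin deformed preprojective algebra.

The hypothesis on $U$ is restrictive. Even $\C[z^{\pm1}]$ is not derived equivalent to an algebra satisfying it (Remark~\ref{rem:HP}). The general form of Koszul duality applies to every algebra, but the dual it provides is the bar construction, which is infinite-dimensional. One would like to know which algebras admit an equivalence \eqref{eq:BCG} with a \emph{finite-dimensional} dual. We give a complete answer. Neither a filtration nor Koszulity is needed.

\subsection{The equivalence}

Let $\Bbbk$ be a field, $k=\Bbbk^n$, and $U$ a $k$-algebra. We call a $U$-bimodule \emph{free} if it has the form $U\ok X\ok U$, with $X$ a finite-dimensional $k$-bimodule. Let $\Lambda$ be a curved dg-algebra (cdga) that is connected graded over $k$. A twisting element $\tau\in U\ok\Lambda^1$ defines a curved differential on $U\ok\Lambda$, and hence functors $F=U\ok-$ and $G=\HOM_k(\Lambda,-)$, given by the same formulas as in \cite{BCG}.

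\begin{thm}\label{thm:main}
Let $\ell\ge3$. The following are equivalent.
\begin{enumerate}[(a)]
\item $U$ is finitely presented and has a resolution of length at most $\ell$ by free bimodules.
\item There are a finite-dimensional connected graded cdga $\Lambda$ over $k$, with $\Lambda^i=0$ for $i>\ell$, and a twisting element for which $F$ and $G$ induce inverse equivalences
\[
\begin{tikzcd}
D(U) \ar[r, shift left=1.0ex, "G"] & K(\Inj \Lambda) \ar[l, shift left=1.0ex, "F"].
\end{tikzcd}
\]
\end{enumerate}
\end{thm}

Letting the base $k$ vary gives an intrinsic criterion.

\begin{thm}\label{thm:morita}
For a $\Bbbk$-algebra $U$, the following are equivalent.
\begin{enumerate}[(a)]
\item $U$ is finitely presented and homologically smooth, and the class $[U]$ lies in the image of
\begin{equation}\label{eq:kunneth}
K_0(U)\ot_\Z K_0(U^\op)\longrightarrow K_0(U\ot U^\op).
\end{equation}
\item $U$ is Morita equivalent to an algebra satisfying the conditions of Theorem~\ref{thm:main}, for some $k$ and $\ell$.
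\item There is a $\Bbbk$-linear triangulated equivalence $D(U)\simeq K(\Inj\Lambda)$, with $\Lambda$ a finite-dimensional connected graded cdga over some $\Bbbk^n$.
\end{enumerate}
\end{thm}

The proofs have two parts. The first constructs a dg resolution of $U$ with finitely many free generators and a differential that is at most \emph{quadratic}. Such a resolution is the cobar algebra of a finite-dimensional cdga. The construction follows Wall's proof of his finiteness theorem \cite{Wall}, combined with a linearization procedure that keeps the differential quadratic and the degrees bounded (Lemma~\ref{lem:linear}). The second part identifies $K(\Inj\Lambda)$ with the derived category of the cobar algebra. This is a case of Positselski's duality, and we include a short proof. The condition on $K_0$ is the finiteness obstruction that Efimov \cite{Efimov} introduced for dg-categories; see Section~\ref{sec:relation} for a comparison.

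The cdga that we construct is usually far from minimal. We do not address the shift, induction and restriction functors proposed in \cite{BCG}.

\subsection{Applications}

Let $K(\Injn\Lambda)$ be the homotopy category of curved modules that are injective among locally nilpotent modules, and let $S$ be the socle functor. The following statement is proved for Koszul $\Lambda$ in \cite[Proposition~5.1]{BCG}, and predicted in general in \cite[Remark~5.2]{BCG}.

\begin{thm}\label{thm:t}
Let $\Lambda$ be any connected graded cdga over a semisimple algebra $k$. The subcategories
\[
K^{\le0}=\{I \mid H^i(S(I))=0 \text{ for } i>0\},\qquad K^{\ge0}=\{I \mid H^i(S(I))=0\text{ for } i<0\}
\]
form a non-degenerate $t$-structure on $K(\Injn\Lambda)$. It is generated by $k$, in the sense that $I\in K^{\ge0}$ if and only if $\Hom_{K(\Lambda)}(k[i],I)=0$ for all $i>0$.
\end{thm}

The equivalence of Theorem~\ref{thm:main} matches this $t$-structure with the standard one. We also show that the obstruction \eqref{eq:kunneth} is non-zero for affine curves of positive genus, but always disappears after adjoining one polynomial variable. Consequently, the $K$-theory of every smooth affine variety is the $K$-theory of a finite-dimensional cdga.

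\subsection{Examples}

A basic example is
\[
D(\Bbbk[z^{\pm1}])\simeq K(\Inj\Lambda),\qquad \Lambda=\Bbbk\langle a,b\rangle/(a^2,b^2,bab),\quad d=0,\quad c=-(ab+ba).
\]
Theorem~\ref{thm:main} also applies to finite $W$-algebras and to multiplicative preprojective algebras of connected quivers containing a cycle. Theorem~\ref{thm:morita} applies to Iwahori--Hecke algebras with positive parameters for all Coxeter groups of finite rank, to complex group algebras of hyperbolic groups, and to the quotients of $U(\mathfrak g)$ at regular central characters.

\subsection{Structure of the paper}

Section~\ref{sec:duals} constructs the dual cdga. In Section~\ref{sec:examples} we verify the criteria in examples. The derived equivalence, and Theorems~\ref{thm:main} and~\ref{thm:morita}, are proved in Section~\ref{sec:equiv}. Section~\ref{sec:apps} contains the proof of Theorem~\ref{thm:t} and the other applications.

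\section{Finite curved duals}\label{sec:duals}

\subsection{Basic definitions and notation}

Unadorned tensor products are over $\Bbbk$. Except in Section~\ref{sec:t}, we take $k=\Bbbk e_1\oplus\dots\oplus\Bbbk e_n$, with the $e_i$ orthogonal idempotents. Any split semisimple base is Morita equivalent to one of this form. A $k$-algebra is a $\Bbbk$-algebra with a homomorphism from $k$.

Write $U^e=U\ot U^\op$. Free bimodules are the finite direct sums of the projective $U^e$-modules $Ue_i\ot e_jU$. In particular, $U^e$ is free. The algebra $U$ is \emph{(homologically) smooth} if it has a finite resolution by finitely generated projective $U^e$-modules. Its \emph{Hochschild dimension} is its projective dimension over $U^e$.

A \emph{cdga} is a graded $k$-algebra $\Lambda$ with a $k$-bilinear derivation $d$ of degree one and an element $c\in\Lambda^2$, such that $d^2=[c,-]$ and $dc=0$. It is \emph{connected graded} if $\Lambda=k\oplus\Lambda^+$, with $\Lambda^+$ in positive degrees. A \emph{curved module} is a graded left module $N$ with a degree one map $d_N$ that satisfies the Leibniz rule and $d_N^2=c$. The homotopy category of curved modules is $K(\Lambda)$. The full subcategory $K(\Inj\Lambda)$ consists, up to isomorphism, of those whose underlying graded module is injective. We write $\HOM$ for graded Hom. The \emph{socle} $S(N)=\{x\in N\mid \Lambda^+x=0\}$ is a complex of $k$-modules.

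For dg-algebras in non-positive degrees we use lower indices, $B_i=B^{-i}$.

\begin{defn}
A \emph{finite cell algebra} is a dg $k$-algebra $B=T_k(V)$, where $V=\bigoplus_{i\ge0}V_i$ is a finite-dimensional graded $k$-bimodule. It has \emph{height} at most $m$ if $V_i=0$ for $i>m$. It is \emph{quadratic} if
\[
d(V)\subset k\oplus V\oplus (V\ok V).
\]
\end{defn}

As for any tensor algebra, there is an exact sequence
\begin{equation}\label{eq:standard}
0\to B\ok V\ok B\to B\ok B\to B\to0,\qquad a\ot v\ot b\mapsto av\ot b-a\ot vb,
\end{equation}
which splits as a sequence of graded left modules and of graded right modules. We regard its first term as a dg sub-bimodule of the second. It receives the derivation $\delta(b)=b\ot1-1\ot b$, which is a chain map. In particular, $d(1\ot v\ot1)=\delta(dv)$.

\subsection{The cobar algebra}

Let $\Lambda$ be a finite-dimensional connected graded cdga. Choose a homogeneous basis $\{\lambda_\alpha\}$ of $\Lambda^+$ such that each $\lambda_\alpha$ lies in some $e_i\Lambda e_j$. Let $V$ have a basis $\{x_\alpha\}$, with $x_\alpha\in e_jVe_i$ of cohomological degree $1-|\lambda_\alpha|$. The \emph{cobar algebra} is $\Omega=\Omega(\Lambda)=T_k(V)$, with the derivation determined by the following equation in $T:=\Omega\ok\Lambda$:
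\begin{equation}\label{eq:MC}
\sum_\alpha dx_\alpha\ot\lambda_\alpha+\sum_\alpha(-1)^{|x_\alpha|}x_\alpha\ot d\lambda_\alpha+\sum_{\alpha,\beta}(-1)^{|x_\alpha|}x_\alpha x_\beta\ot\lambda_\beta\lambda_\alpha+1\ot c=0.
\end{equation}
We equip $T$ with the operator
\begin{equation}\label{eq:dT}
d_T(u\ot b)=du\ot b+(-1)^{|u|}\Big(u\ot db+\sum_\alpha ux_\alpha\ot\lambda_\alpha b\Big).
\end{equation}
Equation \eqref{eq:MC} says that $d_T^2(1\ot1)=-1\ot c$. The next statement is standard; compare \cite[\S6]{Pos11}.

\begin{prop}\label{prop:cobar}
$\Omega(\Lambda)$ is a quadratic finite cell algebra, and every quadratic finite cell algebra arises in this way. Its height is at most $\ell-1$ if and only if $\Lambda^i=0$ for $i>\ell$. Moreover, $d_T$ satisfies the Leibniz rule on both sides, and $d_T^2(t)=-tc$.
\end{prop}

\begin{proof}
Start with a graded $k$-bimodule $\Lambda^+$, a product on it over $k$, a $k$-bilinear map $d$ of degree one, and a $k$-central element $c\in\Lambda^2$, imposing no axioms. Equation \eqref{eq:MC} is a bijection between such data and the quadratic $k$-bilinear derivations of $T_k(V)$ of degree one. Formula \eqref{eq:dT} still makes sense. Expanding $d_T(d_T^2(1\ot1))=d_T^2(d_T(1\ot1))$ gives
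\begin{align*}
-\sum_\alpha d^2x_\alpha\ot\lambda_\alpha
&=1\ot dc+\sum_\alpha x_\alpha\ot\big(d^2\lambda_\alpha-[c,\lambda_\alpha]\big)\\
&\quad+\sum_{\alpha,\beta}(-1)^{|x_\beta|}x_\alpha x_\beta\ot\big(d(\lambda_\beta\lambda_\alpha)-d(\lambda_\beta)\lambda_\alpha-(-1)^{|\lambda_\beta|}\lambda_\beta d(\lambda_\alpha)\big)\\
&\quad+\sum_{\alpha,\beta,\gamma}(-1)^{|x_\beta|}x_\alpha x_\beta x_\gamma\ot\big(\lambda_\gamma(\lambda_\beta\lambda_\alpha)-(\lambda_\gamma\lambda_\beta)\lambda_\alpha\big).
\end{align*}
The four terms on the right involve words of different lengths. Hence $d^2=0$ on $\Omega$ if and only if $\Lambda$ is a cdga. In that case the Leibniz rules for $d_T$ are immediate from \eqref{eq:dT}, and they give $d_T^2(u\ot b)=u\ot(d^2b-cb)=-u\ot bc$. The claim on heights follows from the degrees of the $x_\alpha$.
\end{proof}

Let $U$ be an ordinary $k$-algebra. A morphism of dg $k$-algebras $\phi\colon\Omega\to U$ is determined by $\tau=\sum_\alpha\phi(x_\alpha)\ot\lambda_\alpha\in U\ok\Lambda^1$. We call the elements obtained in this way \emph{twisting elements}.

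\begin{defn}
A \emph{finite curved dual} of $U$ is a finite-dimensional connected graded cdga $\Lambda$ together with a quasi-isomorphism of dg $k$-algebras $\Omega(\Lambda)\to U$.
\end{defn}

\subsection{Linearization}

A finite presentation of an algebra can be made quadratic by giving names to subwords. The next lemma extends this to cycles of any degree.

\begin{lem}\label{lem:linear}
Let $B=T_k(V)$ be a quadratic finite cell algebra and $Z\subset B_m$ a finite-dimensional $k$-bimodule of cycles. There are a quadratic finite cell algebra $B'=T_k(V')$, obtained from $B$ by adjoining generators of degree at most $m+1$, and a $k$-bilinear map $y\colon Z\to V'_m$, such that:
\begin{enumerate}[(i)]
\item $B'$ is the free product over $k$ of $B$ and the tensor algebra of a contractible complex of $k$-bimodules;
\item $y(z)$ is a cycle homologous to $z$, for all $z\in Z$.
\end{enumerate}
In particular, $B\to B'$ is a quasi-isomorphism.
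\end{lem}

\begin{proof}
Fix a homogeneous basis of $V$ adapted to the idempotents. Then $B$ has a basis of words, where the $e_i$ are the empty words. Give a generator of degree $i$ the weight $2^i$, and extend additively to words. Since $d$ is quadratic, it does not increase weight. Let $W$ be the span of the words of degree at most $m$ and weight at most $N$, with $N$ so large that $Z\subset W$. Then $W$ is a finite-dimensional subcomplex of $B$, and it contains every suffix of each of its words.

Adjoin to $B$ two copies $y(W)$ and $h(W)$ of $W$, the second with its degrees raised by one. Put
\[
d\,y(w)=y(dw),\qquad d\,h(w)=y(w)-w-h(dw).
\]
Call the result $B'$. It is also freely generated over $B$ by $h(W)$ and $d\,h(W)$, which proves (i). For $z\in Z$ we have $d\,h(z)=y(z)-z$, which proves (ii).

It remains to replace the generators $h(w)$ by generators with quadratic differential. Define maps $\mu,\tilde y,\tilde h\colon B\ok W\to B'$ by
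\[
\mu(b\ot w)=bw,\qquad \tilde y(b\ot w)=b\,y(w),\qquad \tilde h(b\ot w)=(-1)^{|b|}b\,h(w).
\]
They satisfy
\begin{equation}\label{eq:homotopy}
d\tilde h+\tilde hd=\tilde y-\mu.
\end{equation}
Let $\rho$ be the left $B$-linear endomorphism of $B\ok W$ given on words by
\[
\rho(1\ot e_i)=1\ot e_i,\qquad \rho(1\ot xw)=1\ot xw-x\ot w,
\]
where $x$ is a generator. Note that $\mu\rho(1\ot W)\subset k$. Set $h'(w)=\tilde h\rho(1\ot w)$. The passage from $h$ to $h'$ is unitriangular with respect to word length. So $V'=V\oplus y(W)\oplus h'(W)$ freely generates $B'$.

Write $B^{(p)}$ for the span of the words of length at most $p$, with $B^{(-1)}=0$. We claim that
\begin{equation}\label{eq:claim}
\xi\in B^{(p)}\ok W,\quad \mu(\xi)=0\qquad\Longrightarrow\qquad\xi\in\rho\big(B^{(p-1)}\ok W\big).
\end{equation}
For $p=0$ this holds because $\mu$ is injective on $k\ok W$. For $p>0$, let $\xi_0$ be the component of $\xi$ in $k\ok W$. Then
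\[
\xi-\rho(\xi_0)=\sum_x x\,\xi_x,\qquad \xi_x\in B^{(p-1)}\ok W,
\]
where $x$ runs over the generators, and $\xi_x=e_i\xi_x$ if $x=xe_i$. The image of this element under $\mu$ lies both in $k$ and in $VB$, so it is zero. Since $B$ is a tensor algebra, each $\mu(\xi_x)$ is zero. Now \eqref{eq:claim} follows by induction.

Apply \eqref{eq:claim} to $\xi=d\rho(1\ot w)$. This element lies in $B^{(2)}\ok W$ because $B$ is quadratic, and $\mu(\xi)\in d(k)=0$. Hence $\xi=\rho(\eta)$ for some $\eta\in B^{(1)}\ok W$. By \eqref{eq:homotopy},
\[
d\,h'(w)=\tilde y\rho(1\ot w)-\mu\rho(1\ot w)-\tilde h\rho(\eta).
\]
The three terms lie in $B^{(1)}y(W)$, in $k$, and in $B^{(1)}h'(W)$, respectively. So $B'$ is quadratic in the generators $V'$.
\end{proof}

\subsection{A Hurewicz lemma}

Let $B=T_k(V)$ be a finite cell algebra and $U=H_0(B)$. Applying $U\ot_B-\ot_BU$ to the first term of \eqref{eq:standard} gives a complex of free bimodules
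\[
C(B)=U\ok V\ok U,
\]
with a chain map $\delta\colon B\to C(B)$. It does not depend on the choice of free generators. The following lemma is of a well-known type; we include a proof because we need the explicit map.

\begin{lem}\label{lem:hurewicz}
The sequence $C_1(B)\to C_0(B)\to U\ok U\to U\to0$ is exact. If $m\ge1$ and $H_i(B)=0$ for $0<i<m$, then $H_i(C(B))=0$ for $0<i<m$, and $\delta$ induces an isomorphism of bimodules $H_m(B)\cong H_m(C(B))$.

In particular, $B\to U$ is a quasi-isomorphism if and only if $H_i(C(B))=0$ for all $i>0$.
\end{lem}

\begin{proof}
Let $J$ be the kernel of $B\to U$. Then $H_0(J)=0$, and $H_i(J)=H_i(B)$ for $i>0$. By \eqref{eq:standard}, graded $B$-modules have projective dimension at most one. So $J$ is projective as a graded right module.

Thus $J\to B$ and $U\ok V\ok B\to U\ok B$ are two graded projective resolutions of the right module $U$. The map $b\mapsto1\ot b$ compares them, and it restricts to $-\delta$ on $J$. Computing $\Tor_1^B(U,U)$ from both gives an exact sequence of complexes
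\begin{equation}\label{eq:conormal}
0\to J/J^2\xrightarrow{\ \delta\ }C(B)\to U\ok U\to U\to0.
\end{equation}
Since $J$ is projective, we also have $J^2\cong J\ot_BJ$ and an exact sequence
\[
0\to J\ok V\ok J\to J\ok J\to J^2\to0.
\]
By the K\"unneth formula, $J\ok J$ has no homology below degree $2m$. The same holds for $J\ok V\ok J$, as one sees by filtering by the degree in $V$. Hence it holds for $J^2$. Therefore $H_i(J)\cong H_i(J/J^2)$ for $i\le m$. All assertions now follow from \eqref{eq:conormal}, the first one by taking $m=1$.
\end{proof}

\subsection{The finiteness theorem}

\begin{thm}\label{thm:finite}
Let $U$ be a $k$-algebra and $\ell\ge3$. The following are equivalent.
\begin{enumerate}[(i)]
\item $U$ is finitely presented and has a resolution of length at most $\ell$ by free bimodules.
\item $U$ is finitely presented and smooth, its Hochschild dimension is at most $\ell$, and $[U]$ lies in the subgroup of $K_0(U^e)$ generated by free bimodules.
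\item $U$ has a finite curved dual $\Lambda$ with $\Lambda^i=0$ for $i>\ell$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (i) implies (ii). If (iii) holds, then $U=H_0(\Omega)$ is finitely presented. By Lemma~\ref{lem:hurewicz}, the complex $C(\Omega)\to U\ok U$ is a resolution as in (i).

Assume (ii). By Proposition~\ref{prop:cobar}, we must resolve $U$ by a quadratic finite cell algebra of height at most $\ell-1$.

We use the following operation. Let $B$ be a quadratic finite cell algebra, $Y$ a finite-dimensional $k$-bimodule, and $g$ a $k$-bilinear map from $Y$ to the cycles in $B_m$. Apply Lemma~\ref{lem:linear} to $g(Y)$ to get $B'$. Then adjoin a copy $sY$ of $Y$ in degree $m+1$, with $d(sa)=y(g(a))$. We say that the result $B''$ is obtained by \emph{attaching} $Y$. It is quadratic, and its new generators have degree at most $m+1$. Its homology below degree $m$ is that of $B$. The group $H_m(B'')$ is the quotient of $H_m(B)$ by the $H_0(B)$-sub-bimodule generated by $g(Y)$.

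Step 1. Since $U$ is finitely presented, $U=T_k(V_0)/(Z)$ for finite-dimensional bimodules $V_0$ and $Z$. Attaching $Z$ gives a quadratic algebra of height at most one with $H_0=U$.

Step 2. Suppose $m\ge1$, and $B$ is quadratic of height at most $m$, with $H_0(B)=U$ and $H_i(B)=0$ for $0<i<m$. Lemma~\ref{lem:hurewicz} gives an exact sequence
\begin{equation}\label{eq:syzygy}
0\to H_m(B)\to C_m(B)\to\dots\to C_0(B)\to U\ok U\to U\to0.
\end{equation}
As $U$ is smooth, Schanuel's lemma shows that $H_m(B)$ is a finitely generated bimodule. Attach a finite-dimensional bimodule of cycles that generates it. The result has the same properties with $m+1$ in place of $m$. By induction we reach $m=\ell-2\ge1$.

Step 3. For $m=\ell-2$, the sequence \eqref{eq:syzygy} exhibits $H_m(B)$ as an $\ell$-th syzygy of $U$. It is therefore finitely generated and projective, and its class lies in the subgroup generated by free bimodules. Hence there are finite-dimensional $k$-bimodules $X$ and $Y$ with
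\[
H_m(B)\oplus(U\ok X\ok U)\cong U\ok Y\ok U.
\]
Adjoin $X$ to $B$ in degree $m$, with zero differential. This leaves the homology below degree $m$ unchanged, and adds the summand $U\ok X\ok U$ to $C(B)$. By Lemma~\ref{lem:hurewicz}, we may thus assume that
\[
H_m(B)\cong H_m(C(B))\cong U\ok Y\ok U.
\]
This is the only homology of $C(B)$ in positive degrees.

Lift $Y$ to a bimodule of cycles and attach it. By Lemma~\ref{lem:linear}(i), $C(B')$ is the direct sum of $C(B)$ and a contractible complex. The complex $C(B'')$ is the cone of the map $(U\ok Y\ok U)[m]\to C(B')$ given by $\delta\circ y\circ g$. By Lemma~\ref{lem:linear}(ii), this map is an isomorphism on $H_m$. So $C(B'')$ has no homology in positive degrees, and $B''\to U$ is a quasi-isomorphism by Lemma~\ref{lem:hurewicz}. The height of $B''$ is at most $m+1=\ell-1$.
\end{proof}

\section{Motivating examples}\label{sec:examples}

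\subsection{Basic examples}

\begin{example}\label{ex:laurent}
Let $k=\Bbbk$ and $\Lambda=\Bbbk\langle a,b\rangle/(a^2,b^2,bab)$, with $a,b$ of degree one. The element $c=-(ab+ba)$ is central, so $(\Lambda,0,c)$ is a cdga of dimension six. Let $x,y,r,s,w$ be dual to $a,b,ba,ab,aba$. Then \eqref{eq:MC} reads
\[
dr=1-xy,\qquad ds=1-yx,\qquad dw=rx-xs.
\]
Hence $H_0(\Omega)=\Bbbk[z^{\pm1}]$. Over $U^e=\Bbbk[z_1^{\pm1},z_2^{\pm1}]$, the differential of $C(\Omega)$ is
\[
d[r]=-(z_2^{-1}[x]+z_1[y]),\qquad d[s]=z_1^{-1}z_2\,d[r],\qquad d[w]=z_2[r]-z_1[s].
\]
This complex is exact in positive degrees. By Lemma~\ref{lem:hurewicz}, $\Lambda$ is a finite curved dual of $\Bbbk[z^{\pm1}]$.
\end{example}

\begin{example}
Let $U$ be non-negatively filtered, with $A=\gr U$ connected graded over $k$ and $\Tor^A_\bullet(k,k)$ finite-dimensional. Then $A$ is finitely presented, and its minimal bimodule resolution is a finite complex of free bimodules. Presentations and resolutions lift from $A$ to $U$ by the usual filtered argument \cite[\S7.6]{MR}. So $U$ has a finite curved dual, whether or not $A$ is Koszul or generated in degree one. This covers finite $W$-algebras, whose associated graded algebras are weighted polynomial rings.
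\end{example}

\subsection{Hecke algebras and group algebras}

Suppose that $R\subset U$ is a split semisimple subalgebra, and let $\varepsilon_j\in R$ be primitive idempotents representing its simple modules. Then
\begin{equation}\label{eq:induced}
U\ot_RU\cong\bigoplus_jU\varepsilon_j\ot\varepsilon_jU.
\end{equation}
This is a projective bimodule whose class lies in the image of \eqref{eq:kunneth}.

Let $(W,\Sigma)$ be a Coxeter system of finite rank and $\mathcal H$ an Iwahori--Hecke algebra of it, with basis $\{T_w\}$. Call $J\subset\Sigma$ \emph{spherical} if $W_J$ is finite.

\begin{prop}
Assume that the parabolic subalgebra $\mathcal H_J$ is split semisimple for every spherical $J$; this holds if $\Bbbk=\C$ and the parameters are positive real numbers. Then $\mathcal H$ satisfies condition (a) of Theorem~\ref{thm:morita}.
\end{prop}

\begin{proof}
The algebra $\mathcal H$ is finitely presented by definition. We use the Hecke analogue of the Davis complex \cite{Davis}; for the affine case, compare \cite{OS}. Put
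\[
P_p=\bigoplus_{J_0\subsetneq\dots\subsetneq J_p}\mathcal H\ot_{\mathcal H_{J_0}}\mathcal H,
\]
where the sum is over chains of spherical subsets. The differential is the alternating sum of the natural maps that omit one $J_i$. By \eqref{eq:induced}, it suffices to show that $P$ resolves $\mathcal H$.

Let $D(w)$ be the right descent set of $w$. Then $\mathcal H\ot_{\mathcal H_J}\mathcal H$ is the direct sum of the spaces $T_w\ot\mathcal H$ with $D(w)\cap J=\emptyset$. Filter $P$ by the length of $w$. The associated graded complex is
\[
\bigoplus_{w\in W}C_\bullet(\Delta,\Delta_w)\ot\mathcal H.
\]
Here $C_\bullet$ denotes relative simplicial chains, $\Delta$ is the order complex of the poset of spherical subsets, and $\Delta_w$ is the subcomplex of those that meet $D(w)$.

The complex $\Delta$ is contractible, because $\emptyset$ is a least element. For $w\ne1$ the set $D(w)$ is non-empty and spherical, and the inclusions $J\supset J\cap D(w)\subset D(w)$ contract $\Delta_w$. So only $w=1$ contributes to the homology, and it contributes $\mathcal H$ in degree zero.
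\end{proof}

Similarly, suppose a group $\Gamma$ admits a contractible $\Gamma$-CW-complex with finite stabilizers and finitely many orbits of cells. Hyperbolic groups are examples. Then $\Gamma$ is finitely presented. Tensoring the cellular chain complex with $\C\Gamma$ gives a finite resolution of $\C\Gamma$ by finite sums of bimodules $\C\Gamma\ot_{\C\Gamma'}\C\Gamma$, with $\Gamma'$ finite. Hence $\C\Gamma$ satisfies Theorem~\ref{thm:morita}(a).

\subsection{The multiplicative preprojective algebra}

Let $\mathsf Q$ be a finite connected quiver containing an unoriented cycle, and let $k$ be the span of its vertices. The multiplicative preprojective algebras of $\mathsf Q$ are finitely presented. Kaplan and Schedler \cite{KS} prove, for all parameters and over any field, that they have a resolution of length two by free bimodules. They therefore have finite curved duals concentrated in degrees at most three.

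\subsection{Central quotients of enveloping algebras}

Let $\mathfrak g$ be a complex semisimple Lie algebra and $U$ the quotient of $U(\mathfrak g)$ at a regular central character. Then $U$ is finitely presented, and $U^e$ is an algebra of the same kind for $\mathfrak g\oplus\mathfrak g$. Both are Noetherian of finite global dimension \cite{HS}, so $U$ is smooth.

By localization \cite{BB}, $U^e$-modules are modules over a sheaf $\mathcal D\boxtimes\mathcal D'$ of twisted differential operators on the square $\mathcal B\times\mathcal B$ of the flag variety. The Grothendieck group of coherent modules is generated by modules induced from vector bundles \cite{Hodges}. Since $K_0(\mathcal B\times\mathcal B)$ is generated by external products, the map \eqref{eq:kunneth} is surjective. Thus $U$ satisfies Theorem~\ref{thm:morita}(a).

\section{Derived equivalences}\label{sec:equiv}

In this section $\Lambda$ is a finite-dimensional connected graded cdga, and $\Omega=T_k(V)$ is its cobar algebra.

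\subsection{The adjoint functors}

For a curved $\Lambda$-module $N$ and a dg $\Omega$-module $M$, put
\[
F(N)=T\ot_\Lambda N\cong\Omega\ok N,\qquad G(M)=\HOM_\Omega(T,M)\cong\HOM_k(\Lambda,M).
\]
The action on $G(M)$ is $(af)(b)=(-1)^{|a|(|f|+|b|)}f(ba)$. By Proposition~\ref{prop:cobar}, $F(N)$ is a dg-module and $G(M)$ is a curved module. There is an isomorphism of complexes
\begin{equation}\label{eq:adj}
\HOM_\Omega(F(N),M)\cong\HOM_\Lambda(N,G(M)).
\end{equation}
Since $k$ is semisimple, $G(M)$ is graded injective. Its socle is the complex $M$. Its differential is
\begin{equation}\label{eq:D}
(Df)(b)=d_Mf(b)-(-1)^{|f|}f(db)-\sum_\alpha(-1)^{|f||\lambda_\alpha|}x_\alpha f(\lambda_\alpha b).
\end{equation}

\begin{lem}\label{lem:surj}
Every curved module $I$ that is graded injective is isomorphic to some $G(M)$.
\end{lem}

\begin{proof}
Let $M=S(I)$. A graded $k$-linear retraction $I\to M$ induces a map of graded modules $I\to\HOM_k(\Lambda,M)$ that is the identity on socles. Every non-zero module has non-zero socle, so this map is injective. It splits because $I$ is injective, and the complement has zero socle. We may thus identify $I$ with $\HOM_k(\Lambda,M)$.

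A $\Lambda$-linear map into $I$ is determined by its composite with $\pi\colon f\mapsto f(1)$. An element $f$ is determined by the values $f(1)\in M$ and $f(\lambda_\alpha)\in e_iM$, for $\lambda_\alpha\in e_i\Lambda e_j$, and these can be chosen independently. Hence the $k$-linear map $\pi d_I$ can be written uniquely as
\[
\pi d_I(f)=d_Mf(1)-\sum_\alpha(-1)^{|f||\lambda_\alpha|}x_\alpha f(\lambda_\alpha),
\]
with operators $x_\alpha\colon e_iM\to e_jM$ of degree $1-|\lambda_\alpha|$. These make $M$ a graded $\Omega$-module.

Define $D$ by \eqref{eq:D}. Its first two terms together satisfy the Leibniz rule over $\Lambda$, and the last term is graded $\Lambda$-linear. Since $\pi D=\pi d_I$, we conclude that $D=d_I$. Put
\[
\theta_\alpha=d_Mx_\alpha-(-1)^{|x_\alpha|}x_\alpha d_M-(dx_\alpha),
\]
an operator on $M$. Substituting \eqref{eq:D} into itself and using \eqref{eq:MC} gives
\[
\pi(D^2f-cf)=d_M^2f(1)+\sum_\alpha\pm\,\theta_\alpha f(\lambda_\alpha).
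\]
The left side is zero for all $f$, so $d_M^2=0$ and all $\theta_\alpha=0$. Thus $M$ is a dg $\Omega$-module and $I=G(M)$.
\end{proof}

\subsection{Full-faithfulness}

\begin{lem}\label{lem:counit}
For every dg $\Omega$-module $M$, the module $FG(M)$ is homotopically projective, and the counit $FG(M)\to M$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
The subspaces $G_p=\{f\mid f(\Lambda^{>p})=0\}$ form a finite filtration of $G(M)$ by curved submodules, and $\Lambda^+$ kills each $G_p/G_{p-1}$. So $FG(M)$ has a finite, graded split filtration whose quotients are induced from complexes of $k$-modules. It is therefore homotopically projective.

Write $G(M)=M\oplus G'$ as a graded $k$-module, with $M=G_0$ and $G'=\ker\pi$. The counit is $u\ot f\mapsto uf(1)$. Its kernel is $L\oplus(\Omega\ok G')$, where $L=\ker(\Omega\ok M\to M)$ is a subcomplex. Let $f\in G'$ have $f(\lambda_\alpha)=m$ and vanish on the other basis elements. By \eqref{eq:dT} and \eqref{eq:D}, the component of $d(1\ot f)$ in $L$ is
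\[
(-1)^{|f||\lambda_\alpha|}(x_\alpha\ot m-1\ot x_\alpha m).
\]
Tensoring \eqref{eq:standard} with $M$ shows that this component $\Omega\ok G'\to L$ of the differential is bijective. So the kernel of the counit is the cone of an isomorphism, and is acyclic.
\end{proof}

\begin{thm}\label{thm:duality}
The functors $F$ and $G$ induce inverse equivalences $D(\Omega)\simeq K(\Inj\Lambda)$.
\end{thm}

\begin{proof}
By \eqref{eq:adj} and Lemma~\ref{lem:counit},
\[
\Hom_{K(\Lambda)}(G(M),G(M'))=\Hom_{K(\Omega)}(FG(M),M')=\Hom_{D(\Omega)}(M,M').
\]
Taking $M=M'$ acyclic shows that $G$ kills acyclic modules. So $G$ descends to $D(\Omega)$, and it is fully faithful there. It is essentially surjective by Lemma~\ref{lem:surj}, and $F$ is its inverse by Lemma~\ref{lem:counit}.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\phi\colon\Omega\to U$ correspond to a twisting element. The functors in the theorem are those attached to the bimodule $U\ot_\Omega T=U\ok\Lambda$. They are the composites of the equivalences of Theorem~\ref{thm:duality} with restriction and extension of scalars along $\phi$. Extension of scalars agrees here with its derived functor, by Lemmas~\ref{lem:surj} and~\ref{lem:counit}.

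Restriction $D(U)\to D(\Omega)$ is an equivalence if $\phi$ is a quasi-isomorphism. The converse also holds, because $\phi$ is the unit of the derived adjunction at $\Omega$. So (b) says precisely that $U$ has a finite curved dual in degrees at most $\ell$. Now apply Theorem~\ref{thm:finite}.
\end{proof}

For Theorem~\ref{thm:morita} we use a result of To\"en and Vaqui\'e \cite[\S2]{TV}. If a dg-algebra is derived Morita equivalent to a dg-category built from finitely many cells, then it is homotopically finitely presented. In particular, homotopy classes of maps out of it commute with filtered colimits of dg-algebras.

\begin{proof}[Proof of Theorem~\ref{thm:morita}]
(a)$\Rightarrow$(b). Choose finitely generated projective modules $P_1=U,P_2,\dots,P_n$ such that $[U]$ is an integral combination of the classes $[P_i\ot\Hom_U(P_j,U)]$. Let $U'=\End_U(\bigoplus_iP_i)^\op$, with its idempotents $e_i$.

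The algebra $U'$ is finitely presented. Indeed, write $P_i$ as the image of an idempotent matrix $\varepsilon_i$ over $U=e_1U'e_1$. A presentation of $U'$ is obtained from one of $U$ by adjoining, for $i>1$, the idempotent $e_i$, a column $a_i$ with entries in $e_1U'e_i$, and a row $b_i$ with entries in $e_iU'e_1$, subject to $a_ib_i=\varepsilon_i$ and $b_ia_i=e_i$.

The Morita equivalence on bimodules sends $U$ to $U'$, and $P_i\ot\Hom_U(P_j,U)$ to $U'e_i\ot e_jU'$. Hence $U'$ satisfies Theorem~\ref{thm:finite}(ii) for large $\ell$.

(b)$\Rightarrow$(c). This is immediate.

(c)$\Rightarrow$(a). By Theorem~\ref{thm:duality}, $D(U)\simeq D(\Omega)$. The image of $U$ is a compact generator whose derived endomorphism algebra has cohomology $U^\op$, concentrated in degree zero. By Keller's theorem \cite{Keller}, $U$ and $\Omega$ are derived Morita equivalent through a dg-bimodule.

The sequence \eqref{eq:standard} shows that $\Omega$ is a finite iterated extension of shifts of the bimodules $\Omega e_i\ot e_j\Omega$. The induced equivalence $D(\Omega^e)\simeq D(U^e)$ sends $\Omega$ to $U$, and preserves external products of perfect modules. Hence $U$ is smooth and $[U]$ lies in the image of \eqref{eq:kunneth}.

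Finally, $\Omega$ is the total algebra of a dg-category with $n$ objects built from finitely many cells. So $U$ is homotopically finitely presented. Homotopy classes of maps between ordinary algebras are ordinary homomorphisms. Thus $\Hom(U,-)$ commutes with filtered colimits of algebras, which means that $U$ is finitely presented.
\end{proof}

\subsection{Relation to work of Positselski, Wall and Efimov}\label{sec:relation}

For $k=\Bbbk$, Theorem~\ref{thm:duality} is the finite-dimensional case of Positselski's equivalence between the coderived category of a conilpotent curved coalgebra and the derived category of its cobar construction \cite[\S6]{Pos11}. A version with several objects is due to Holstein and Lazarev \cite{HL}. These results start from a coalgebra. Theorem~\ref{thm:finite} decides when a given algebra has a finite-dimensional one.

Steps 2 and 3 in the proof of Theorem~\ref{thm:finite} are modelled on Wall's argument for CW-complexes \cite{Wall}, where the same bound $\ell\ge3$ appears. Efimov \cite{Efimov} showed that a homotopically finitely presented dg-category is derived Morita equivalent to one built from finitely many cells exactly when the class of its diagonal decomposes. There the cells may have any degree, and the differential is an arbitrary polynomial. To obtain a connected graded cdga one needs cells in non-positive cohomological degrees and a quadratic differential. These are supplied by Lemma~\ref{lem:linear} and Theorem~\ref{thm:finite}, which also bound the top degree of the dual.

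\section{Applications}\label{sec:apps}

\subsection{$t$-structure}\label{sec:t}

In this subsection $k$ is any semisimple algebra and $\Lambda$ is any connected graded cdga over it. Following \cite{BCG}, a graded module is \emph{locally nilpotent} if each of its elements is killed by a power of $\Lambda^+$. We call a locally nilpotent curved module \emph{nil-injective} if it is injective in the category of locally nilpotent graded modules. Up to isomorphism, these are the objects of $K(\Injn\Lambda)$. The next lemma refines an argument of \cite[\S4.7]{BCG}.

\begin{lem}\label{lem:vanish}
Let $N$ be a locally nilpotent curved module and $I$ a nil-injective one. Then $\Hom_{K(\Lambda)}(N,I)=0$ in each of the following cases:
\begin{enumerate}[(i)]
\item $S(I)$ is acyclic;
\item $N^i=0$ for $i>0$, and $H^i(S(I))=0$ for $i\le0$.
\end{enumerate}
In particular, $I=0$ in $K(\Lambda)$ if $S(I)$ is acyclic.
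\end{lem}

\begin{proof}
The ideals $(\Lambda^+)^p$ are stable under $d$. So their annihilators $N_p\subset N$ are curved submodules, with $N_0=0$ and union $N$. Since $I$ is nil-injective, $\HOM_\Lambda(N,I)$ is the limit of the tower of surjections $\HOM_\Lambda(N_p,I)\to\HOM_\Lambda(N_{p-1},I)$. The kernels are the complexes $\HOM_k(N_p/N_{p-1},S(I))$.

In both cases these kernels have no cohomology in degrees $\le0$, because $k$ is semisimple. By induction the same holds for each term of the tower. The Milnor sequence \cite[Theorem~3.5.8]{Weibel} then gives $H^0(\HOM_\Lambda(N,I))=0$. For the last claim, take $N=I$ in (i).
\end{proof}

\begin{lem}\label{lem:trunc}
Let $I$ be nil-injective. It has a nil-injective curved submodule $I'$, concentrated in degrees $\le0$, whose socle is the canonical truncation $\tau_{\le0}S(I)$.
\end{lem}

\begin{proof}
Let $I'$ be the largest graded submodule of $I$ that vanishes in positive degrees and whose degree zero part is killed by $d$. By the Leibniz rule, $I'+d(I')$ is a graded submodule. It has the same two properties, because $d^2(I'^{-1})=cI'^{-1}\subset I'^{1}=0$. So $I'$ is a curved submodule.

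Let $M=S(I)$, and choose a graded $k$-linear retraction $\pi\colon I\to M$. As at the start of the proof of Lemma~\ref{lem:surj}, the map $x\mapsto(b\mapsto\pm\pi(bx))$ identifies $I$ with the largest locally nilpotent submodule of $\HOM_k(\Lambda,M)$.

Consider the graded injective module $E=\HOM_k(\Lambda,\tau_{\le0}M)$. It vanishes in positive degrees, so it is locally nilpotent and lies in $I$. Its degree zero part is the space of cycles in $M^0$. Hence $E\subset I'$.

Conversely, every element of $I'^0$ is killed by $\Lambda^+$ and by $d$, so it is a cycle in $M^0$. Thus $\pi(I')\subset\tau_{\le0}M$. Since $I'$ is a submodule, this gives $I'\subset E$. So $I'=E$, which has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:t}]
The inclusions $K^{\le0}[1]\subset K^{\le0}$ and $K^{\ge0}[-1]\subset K^{\ge0}$ are clear. Let $I$ be nil-injective, and let $I'$ be as in Lemma~\ref{lem:trunc}. The inclusion $I'\subset I$ splits as a map of graded modules. So $I/I'$ is nil-injective with socle $S(I)/\tau_{\le0}S(I)$, and there is a triangle
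\[
I'\to I\to I/I'\to I'[1],\qquad I'\in K^{\le0},\quad I/I'\in K^{\ge0}[-1].
\]
If $I\in K^{\le0}$, then $S(I/I')$ is acyclic, so $I\cong I'$ by Lemma~\ref{lem:vanish}. Part (ii) of that lemma then gives $\Hom(K^{\le0},K^{\ge0}[-1])=0$. This proves the axioms of a $t$-structure.

An object lying in all shifts of $K^{\le0}$, or in all shifts of $K^{\ge0}$, has acyclic socle and is therefore zero. The last assertion holds because $\Hom_{K(\Lambda)}(k[i],I)=H^{-i}(S(I))$.
\end{proof}

\begin{rem}
The prediction in \cite{BCG} is phrased in terms of the object $P\in K(\Injn\Lambda)$ that corresponds to $k$ in the coderived category. Morphisms into a nil-injective module are the same in the coderived category as in $K(\Lambda)$, so $\Hom(P,-)=\Hom_{K(\Lambda)}(k,-)$ on $K(\Injn\Lambda)$. Theorem~\ref{thm:t} therefore says that the $t$-structure is the one generated by $P$.
\end{rem}

\begin{cor}
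Let $\Lambda$ be a finite-dimensional connected graded cdga over $\Bbbk^n$. The heart of $K(\Inj\Lambda)$ is the category of modules over $H_0(\Omega(\Lambda))$. The algebras that occur in this way are exactly the finitely presented ones, and each occurs with $\Lambda^i=0$ for $i>2$.
\end{cor}

\begin{proof}
All $\Lambda$-modules are locally nilpotent, and $S(G(M))=M$. So the equivalence of Theorem~\ref{thm:duality} is $t$-exact. The second statement follows from Proposition~\ref{prop:cobar} and Step~1 in the proof of Theorem~\ref{thm:finite}.
\end{proof}

\subsection{The obstruction}

The condition on $K_0$ in Theorem~\ref{thm:morita} cannot be omitted.

\begin{example}
Let $Y$ be a smooth complex affine curve whose smooth completion $\overline Y$ has positive genus. We claim that $D(\C[Y])$ is not equivalent to $K(\Inj\Lambda)$ for any $\Lambda$ as in Theorem~\ref{thm:morita}(c). Otherwise, taking determinants in \eqref{eq:kunneth} shows that the line bundle of the diagonal on $Y\times Y$ is an external product. The complement of $Y\times Y$ in $\overline Y\times\overline Y$ is a union of fibres of the projections, so the same holds on $\overline Y\times\overline Y$. Then all points of $\overline Y$ are linearly equivalent, which is a contradiction.
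\end{example}

However, the obstruction vanishes after stabilization.

\begin{cor}\label{cor:stable}
Let $U$ be any smooth, finitely presented $\Bbbk$-algebra. Then $U[z]$ has a finite curved dual $\Lambda$ over $\Bbbk$. In particular, $D(U[z])\simeq K(\Inj\Lambda)$.
\end{cor}

\begin{proof}
The bimodule $U[z]$ is the cone of multiplication by $z_1-z_2$ on the perfect bimodule $U[z_1,z_2]$. So it is perfect, with class zero. Apply Theorems~\ref{thm:finite} and~\ref{thm:duality}.
\end{proof}

\subsection{$K$-theory}

Following \cite[\S5.3]{BCG}, let $K_i(\Lambda)$ be the $K$-theory of the dg-category of compact objects of $K(\Inj\Lambda)$. It is shown there that $K_i(\Lambda)\cong K_i(k)$ if $\Lambda$ is bounded and Koszul, with Noetherian quadratic dual. Without Koszulity the situation is very different.

\begin{cor}
For every smooth affine variety $X$ over $\Bbbk$, there is a finite-dimensional connected graded cdga $\Lambda$ over $\Bbbk$ with $K_i(\Lambda)\cong K_i(X)$ for all $i\ge0$.
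\end{cor}

\begin{proof}
Take $\Lambda$ from Corollary~\ref{cor:stable}, with $U=\Bbbk[X]$. The equivalence is induced by dg-functors, so $K_i(\Lambda)\cong K_i(X\times\mathbb A^1)\cong K_i(X)$.
\end{proof}

For instance, the six-dimensional cdga of Example~\ref{ex:laurent} has $K_1(\Lambda)\cong\Bbbk^\times\times\Z$.

\begin{rem}\label{rem:HP}
In general, a finite curved dual cannot be chosen Koszul. Let $\Bbbk$ have characteristic zero, and let $U$ be a filtered algebra whose associated graded is Koszul over $k$ of finite global dimension. By a theorem of Block \cite{Block}, $U$ has the same periodic cyclic homology as $k$, so $HP_1(U)=0$. Periodic cyclic homology is a derived invariant, and $HP_1(\Bbbk[z^{\pm1}])\ne0$. Hence $\Bbbk[z^{\pm1}]$ is not derived equivalent to any such $U$.
\end{rem}

\end{document}
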